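\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\m}[1]{\mathsf{#1}}
\renewcommand{\vec}{\boldsymbol}
\newcommand{\NN}{\mathbb{N}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\lex}{\mathsf{lex}}

\begin{document}

\title{Lexicographic Combination as Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a simpler proof of Saito and Hirokawa's theorem that the
lexicographic combination of combinable reduction pairs is a reduction
pair. The combined preorder is written as the intersection of two
relations, each of which is closed under contexts by itself. The same
identity handles any number of components, and it gives a necessary and
sufficient condition when the first pair is normal. We also prove their
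echelon-form characterization of lexicographically monotone matrices
without induction.
\end{abstract}

\section{Introduction}

A lexicographic comparison is usually read as a disjunction: the first
component decides, or it ties and the second one is consulted. It can also
be read as a \emph{conjunction}. For pairs of natural numbers we have
\[
(x_1,x_2) \geqslant^\lex (y_1,y_2)
\quad\iff\quad
x_1 \geqslant y_1 \;\text{ and }\; (x_1 > y_1 \text{ or } x_2 \geqslant y_2).
\]
To see why this helps, consider the maps
\begin{align*}
F(x_1,x_2) &= (2x_1,\, x_2+1)
&
G(x_1,x_2) &= (\lfloor x_1/2 \rfloor,\, 0)
\end{align*}
Both preserve the first conjunct. The map $F$ preserves the second one
because it preserves both of its disjuncts, and $G$ does so because it makes
the last disjunct true outright. Hence both maps are monotone. In contrast,
$H(x_1,x_2) = (\lfloor x_1/2 \rfloor, x_2)$ does neither, and it reverses
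the inequality $(1,0) >^\lex (0,1)$.

The same phenomenon occurs for \emph{reduction pairs}, the termination
measures of the dependency pair method~\cite{AG00}. Their preorders must be
closed under contexts, and lexicographic combination may destroy this
property. The main theorem of Saito and Hirokawa~\cite[Section~3]{SH25}
states that the property survives if the first pair is normal and every
argument position is monotone in the first pair (like $F$) or invariant in
the second (like $G$). Their proof follows the disjunctive reading through a
nested case analysis.

We prove this theorem, with its hypotheses unchanged, from the conjunctive
reading. Normality gives the identity
\[
{\geqslant_{12}} = {\geqslant_1} \cap ({>_1} \cup {\geqslant_2})
\]
for the combined preorder. The first factor is closed under contexts by
assumption, and the second is closed under contexts for the two reasons
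seen above. Apart from the routine order axioms, this is the entire proof.

\paragraph{Structure of the paper.}
\cref{sec:preliminaries} fixes the terminology. \cref{sec:criterion} proves
the theorem and draws two further consequences from the identity.
\cref{sec:matrix}, which is independent of it, treats echelon-form matrices.
Earlier work is compared in \cref{sec:conclusion}. No result of~\cite{SH25}
is used in our proofs.

\section{Preliminaries}
\label{sec:preliminaries}

Terms, substitutions, and contexts are as in~\cite{BN98}. A context $C$
\emph{preserves} a relation $R$ on terms if $s \mathrel{R} t$ implies
$C[s] \mathrel{R} C[t]$. The relation is \emph{closed under contexts} if all
contexts preserve it, and \emph{stable} if $s \mathrel{R} t$ implies
$s\sigma \mathrel{R} t\sigma$ for all substitutions $\sigma$. Both
properties are inherited by unions and intersections. A context
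$f(t_1,\ldots,t_{i-1},\square,t_{i+1},\ldots,t_n)$ is called \emph{flat},
and its \emph{position} is the $i$-th argument position of $f$. Since every
context is a composition of flat ones, closure under contexts needs to be
checked for flat contexts only.

An \emph{order pair} $({\geqslant},{>})$ consists of a preorder and a strict
order that are \emph{compatible}: $a \geqslant b > c \geqslant d$ implies
$a > d$. It is \emph{normal} if ${>} \subseteq {\geqslant}$,
\emph{well-founded} if $>$ is, and \emph{stable} if both relations are. A
\emph{reduction pair} is a well-founded stable order pair on terms whose
preorder is closed under contexts.

Algebras are needed only in \cref{ex:exact,cor:matrix}. Let $\AA$ be an
algebra on a non-empty set with a well-founded order pair
$({\geqslant},{>})$. We write $s \geqslant_\AA t$ (resp.\ $s >_\AA t$) if
the values of $s$ and $t$ are related by $\geqslant$ (resp.\ $>$) under all
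assignments. It is standard that $({\geqslant_\AA},{>_\AA})$ is a reduction
pair if every interpretation function preserves $\geqslant$ in each
argument; see~\cite{EWZ08,Z94}.

\section{Combinability Criterion}
\label{sec:criterion}

The two definitions in this section are those of~\cite{SH25}.

\begin{definition}
The \emph{lexicographic combination} $({\geqslant_{12}},{>_{12}})$ of order
pairs $({\geqslant_1},{>_1})$ and $({\geqslant_2},{>_2})$ is given by
\begin{align*}
{\geqslant_{12}} &= {>_1} \cup ({\geqslant_1} \cap {\geqslant_2})
&
{>_{12}} &= {>_1} \cup ({\geqslant_1} \cap {>_2})
\end{align*}
\end{definition}

The next fact is routine and is stated without proof in~\cite{SH25}. We
include a proof for completeness.

\begin{lemma}
\label{lem:order}
The lexicographic combination of well-founded stable order pairs is a
well-founded stable order pair.
\end{lemma}
\begin{proof}
Stability and the reflexivity of $\geqslant_{12}$ are immediate. Consider a
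finite sequence of $\geqslant_{12}$- and $>_{12}$-steps, each of which lies
in ${>_1} \cup {\geqslant_1}$. If some step lies in $>_1$, then so does the
pair of endpoints, by transitivity and compatibility. Otherwise the sequence
is a $\geqslant_1$-sequence and also a sequence of the corresponding
$\geqslant_2$- and $>_2$-steps. So the transitivity and compatibility laws
carry over from the second pair. Likewise, an infinite $>_{12}$-sequence
would have only finitely many $>_1$-steps, and would therefore end in an
infinite $>_2$-sequence. Thus $>_{12}$ is well-founded, and in particular
irreflexive.
\qed
\end{proof}

\begin{definition}
An argument position is \emph{$>$-monotone} if every flat context with that
position preserves $>$. It is \emph{$\geqslant$-invariant} if
$C[s] \geqslant C[t]$ for every such context $C$ and all terms $s$ and $t$.
The pair $({\geqslant_1},{>_1})$ is \emph{combinable} with
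$({\geqslant_2},{>_2})$ if it is normal and each argument position is
$>_1$-monotone or $\geqslant_2$-invariant.
\end{definition}

\begin{lemma}
\label{lem:union}
For combinable reduction pairs $({\geqslant_1},{>_1})$ and
$({\geqslant_2},{>_2})$, the union ${>_1} \cup {\geqslant_2}$ is closed
under contexts.
\end{lemma}
\begin{proof}
A flat context with a $>_1$-monotone position preserves both $>_1$ and
$\geqslant_2$. One with a $\geqslant_2$-invariant position maps every pair
of terms into $\geqslant_2$.
\qed
\end{proof}

\begin{theorem}[\textnormal{\cite{SH25}}]
\label{thm:main}
If a reduction pair $({\geqslant_1},{>_1})$ is combinable with a reduction
pair $({\geqslant_2},{>_2})$, then $({\geqslant_{12}},{>_{12}})$ is a
reduction pair.
\end{theorem}
\begin{proof}
Since ${>_1} \subseteq {\geqslant_1}$, distributivity gives
\begin{equation}
\label{eq:meet}
{\geqslant_{12}} = {\geqslant_1} \cap ({>_1} \cup {\geqslant_2}).
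\end{equation}
Both factors are closed under contexts, the second by \cref{lem:union}, and
hence so is $\geqslant_{12}$. The other requirements are \cref{lem:order}.
\qed
\end{proof}

This completes the proof of the main theorem. The rest of the section
records two by-products. First, nothing is lost by passing to the second
factor of~\eqref{eq:meet}.

\begin{corollary}
\label{cor:exact}
Let $({\geqslant_1},{>_1})$ and $({\geqslant_2},{>_2})$ be reduction pairs,
the first of them normal. Their lexicographic combination is a reduction
pair if and only if ${>_1} \cup {\geqslant_2}$ is closed under contexts.
\end{corollary}
\begin{proof}
The if-direction follows from \eqref{eq:meet} and \cref{lem:order}. For the
converse, note that
${>_1} \subseteq {\geqslant_{12}} \subseteq {>_1} \cup {\geqslant_2}$. So
the union equals ${\geqslant_{12}} \cup {\geqslant_2}$, a union of
relations closed under contexts.
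\qed
\end{proof}

\begin{example}
\label{ex:exact}
The condition of \cref{cor:exact} is strictly weaker than combinability.
Take the algebra $\AA$ on $\NN$ with
\begin{align*}
\m{0}_\AA &= 0
&
\m{s}_\AA(x) &= x+1
&
\m{p}_\AA(x) &= \max\{x-1,0\}
\end{align*}
and use $({\geqslant_\AA},{>_\AA})$ as both components. The union
${>_\AA} \cup {\geqslant_\AA} = {\geqslant_\AA}$ is closed under contexts.
However, $\m{p}_\AA(1) = \m{p}_\AA(0)$ and $\m{p}_\AA(0) < \m{p}_\AA(2)$
show that the argument position of $\m{p}$ is neither monotone nor
invariant.
\end{example}

Second, the identity applies to several components at once. The combination
of $d$ order pairs is obtained by combining the first with the combination
of the remaining $d-1$.

\begin{corollary}
\label{cor:many}
Let $({\geqslant_1},{>_1}),\ldots,({\geqslant_d},{>_d})$ be reduction pairs
such that the $j$-th is combinable with the $k$-th whenever $j < k$. Their
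lexicographic combination is a reduction pair.
\end{corollary}
\begin{proof}
By repeated use of \cref{lem:order} and \eqref{eq:meet}, the combination is
a well-founded stable order pair with the preorder
\[
{\geqslant_1} \cap \bigcap_{1 < k \leqslant d} \;\bigcup_{j < k}\,
({>_j} \cup {\geqslant_k}).
\]
This relation is closed under contexts by \cref{lem:union}.
\qed
\end{proof}

\begin{remark}
In~\cite{SH25}, several components are handled by propagating monotone and
invariant positions to the intermediate combinations. There, neighboring
pairs are assumed to be combinable and the strict orders to be non-empty.
As their propagation argument shows, these assumptions imply those of
\cref{cor:many}. Indeed, if $s >_j t$ for some terms, no position is both
$>_j$-monotone and $\geqslant_j$-invariant, for otherwise
$C[s] >_j C[t] \geqslant_j C[s]$. So a position that is not
$\geqslant_k$-invariant is $>_{k-1}$-monotone, hence not
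$\geqslant_{k-1}$-invariant, and so on down to $>_1$.
\end{remark}

\section{Echelon-Form Matrix Interpretation}
\label{sec:matrix}

Saito and Hirokawa also determine which matrices respect the lexicographic
order~\cite[Section~5]{SH25}. They use four lemmas, three of them proved by
induction. Here we argue directly with the first non-zero entry of a vector.

For $\vec{x},\vec{y} \in \NN^n$ we have $\vec{x} >^\lex \vec{y}$ if
$\vec{x}-\vec{y}$ is non-zero and its first non-zero entry is positive. The
reflexive closure is written $\geqslant^\lex$, and $\vec{e}_j$ denotes the
$j$-th unit vector. Let $A$ be an $m \times n$ matrix over $\NN$ with
columns $\vec{a}_1,\ldots,\vec{a}_n$. We call $A$ \emph{weakly} (resp.\
\emph{strictly}) \emph{monotone} if $\vec{x} \mapsto A\vec{x}$ preserves
$\geqslant^\lex$ (resp.\ $>^\lex$). Following~\cite{SH25}, $A$ is in
\emph{echelon form} if, for all $i$ and all $j \geqslant 2$, we have
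$A_{i,j} = 0$ whenever $A_{k,j-1} = 0$ for all $k < i$.

Let $p_j$ be the row of the first non-zero entry of $\vec{a}_j$, with
$p_j = \infty$ if $\vec{a}_j = \vec{0}$. The premise in the definition says
that $i \leqslant p_{j-1}$. So echelon form means that
\begin{equation}
\label{eq:pivot}
p_{j-1} < p_j \quad\text{or}\quad p_j = \infty
\qquad\qquad (2 \leqslant j \leqslant n).
\end{equation}
In that case, all columns to the right of $\vec{a}_j$ vanish in all rows
$i \leqslant p_j$.

\begin{theorem}
\label{thm:echelon}
A matrix over $\NN$ is weakly monotone if and only if it is in echelon form.
It is strictly monotone if and only if, in addition, it has no zero column.
\end{theorem}
\begin{proof}
Let $A$ be in echelon form, let $\vec{x} >^\lex \vec{y}$, and let $j$ be the
first index at which these vectors differ. Then
\[
A\vec{x} - A\vec{y}
= (x_j - y_j)\,\vec{a}_j + \sum_{l > j} (x_l - y_l)\,\vec{a}_l
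\]
and the sum over $l > j$ vanishes in all rows $i \leqslant p_j$. So
$A\vec{x} = A\vec{y}$ if $\vec{a}_j = \vec{0}$, and
$A\vec{x} >^\lex A\vec{y}$ otherwise. This proves both if-directions.

Now suppose that \eqref{eq:pivot} fails at $j$, so that $p = p_j$ is finite
and $p \leqslant p_{j-1}$. Let $c = A_{p,j-1} + 1$. We have
$\vec{e}_{j-1} >^\lex c\,\vec{e}_j$. The images $\vec{a}_{j-1}$ and
$c\,\vec{a}_j$ vanish above row $p$, and in that row
$A_{p,j-1} < c\,A_{p,j}$. Thus $A$ is not weakly monotone. Finally, a
strictly monotone matrix is weakly monotone and satisfies
$\vec{a}_j = A\vec{e}_j >^\lex \vec{0}$ for all $j$.
\qed
\end{proof}

\begin{corollary}[\textnormal{\cite{SH25}}]
\label{cor:matrix}
Let $\MM$ be an algebra on $\NN^d$, ordered by
$({\geqslant^\lex},{>^\lex})$, whose interpretations have the form
$A_1\vec{x}_1 + \cdots + A_n\vec{x}_n + \vec{b}$ with $\vec{b} \in \NN^d$
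and $d \times d$ echelon-form matrices $A_i$. Then
$({\geqslant_\MM},{>_\MM})$ is a reduction pair.
\end{corollary}
\begin{proof}
The order $>^\lex$ is well-founded on $\NN^d$, and adding a fixed vector
preserves $\geqslant^\lex$. So the standard fact recalled in
\cref{sec:preliminaries} applies by \cref{thm:echelon}.
\qed
\end{proof}

\begin{remark}
In~\cite{SH25}, strict monotonicity is characterized by echelon form
together with $n \leqslant m$ and positive diagonal entries. For square
matrices this agrees with \cref{thm:echelon}, since
$1 \leqslant p_1 < \cdots < p_n \leqslant n$ forces $p_j = j$. For $m > n$
the diagonal condition is not necessary: the $2 \times 1$ matrix $(0,1)^T$
is strictly monotone. Matrix interpretations use square matrices only and
are not affected.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have derived the combinability criterion from one identity and the
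closure of ${>_1} \cup {\geqslant_2}$ under contexts. We close with related
work and an open direction.

The criterion is due to Saito and Hirokawa~\cite{SH25}, and theirs is the
only earlier proof known to us. It fixes an inequality
$s \geqslant_{12} t$ and splits on which alternative of the definition
holds. In the strict alternative it splits again on the argument position,
and in the last of the three resulting cases it uses normality to rebuild a
comparison by $\geqslant_1$. That proof is already short, so the saving in
length is modest. The gain is that the two hypotheses no longer interact.
Normality is used only for~\eqref{eq:meet}, the condition on positions is
used only for \cref{lem:union}, and the single case distinction left in the
closure argument is the one written in that condition. This separation is
also what makes \cref{cor:exact,cor:many} immediate.

Saito and Hirokawa trace their criterion to the classical case of monotone
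reduction pairs~\cite{BL87,G90}, to Touzet's termination proof of the Hydra
battle~\cite{T98}, and to an observation of Zankl, Winkler, and
Middeldorp~\cite{ZWM15} on the failure of weak monotonicity.

The devices we use are not new. Writing a lexicographic comparison as a
conjunction is standard in constraint solving; see Frisch et
al.~\cite{FHKMW02}. Intersection with a preorder closed under contexts also
underlies the monotonic semantic path order of Borralleras, Ferreira, and
Rubio~\cite{BFR00}. Our contribution is the observation that, for combinable
pairs, each conjunct is closed under contexts separately. The index of the
first non-zero entry is a classical tool for linear maps and the
lexicographic order, see Mart\'{\i}nez-Legaz and Singer~\cite{MS90}, and we
claim no novelty for the technique of \cref{sec:matrix}.

It remains to be seen whether the exact condition of \cref{cor:exact} has
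checkable instances that go beyond combinability and are useful in practice.
Max/plus interpretations are a natural test case, since they have few
monotone positions~\cite{SH25}.

\begin{thebibliography}{99}

\bibitem{AG00}
Arts, T., Giesl, J.: Termination of term rewriting using dependency pairs.
Theoretical Computer Science \textbf{236}, 133--178 (2000)

\bibitem{BN98}
Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University
Press (1998)

\bibitem{BL87}
Ben Cherifa, A., Lescanne, P.: Termination of rewriting systems by
polynomial interpretations and its implementation. Science of Computer
Programming \textbf{9}, 137--159 (1987)

\bibitem{BFR00}
Borralleras, C., Ferreira, M., Rubio, A.: Complete monotonic semantic path
orderings. In: Proc.\ 17th CADE. LNCS, vol.~1831, pp.~346--364 (2000)

\bibitem{EWZ08}
Endrullis, J., Waldmann, J., Zantema, H.: Matrix interpretations for proving
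termination of term rewriting. Journal of Automated Reasoning \textbf{40},
195--220 (2008)

\bibitem{FHKMW02}
Frisch, A., Hnich, B., Kiziltan, Z., Miguel, I., Walsh, T.: Global
constraints for lexicographic orderings. In: Proc.\ 8th CP. LNCS, vol.~2470,
pp.~93--108 (2002)

\bibitem{G90}
Geser, A.: Relative Termination. Ph.D. thesis, Universit\"at Passau (1990)

\bibitem{MS90}
Mart\'{\i}nez-Legaz, J.E., Singer, I.: Lexicographical order,
lexicographical index, and linear operators. Linear Algebra and its
Applications \textbf{128} (1990)

\bibitem{SH25}
Saito, T., Hirokawa, N.: Lexicographic combination of reduction pairs. In:
Proc.\ 30th CADE (2025). Extended version: arXiv:2608.19683 (2026), to which
our citations refer

\bibitem{T98}
Touzet, H.: Encoding the Hydra battle as a rewrite system. In: Proc.\ 23rd
MFCS. LNCS, vol.~1450, pp.~267--276 (1998)

\bibitem{ZWM15}
Zankl, H., Winkler, S., Middeldorp, A.: Beyond polynomials and Peano
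arithmetic---automation of elementary and ordinal interpretations. Journal
of Symbolic Computation \textbf{69}, 129--158 (2015)

\bibitem{Z94}
Zantema, H.: Termination of term rewriting: Interpretation and type
elimination. Journal of Symbolic Computation \textbf{17}, 23--50 (1994)

\end{thebibliography}

\end{document}
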